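\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\huge On the Sharp Regularity Threshold for Wave Equations with L\'{e}vy White Noise and Singular Drift}

\bigskip\bigskip

{\Large Abstract}
\end{center}

We study systems of one-dimensional wave equations forced by a pure jump space-time white noise of stable type with index $\alpha\in(0,2)$. We prove strong existence and pathwise uniqueness for every bounded $\beta$-H\"{o}lder drift with $\beta>1-\alpha$ and, if $\alpha>1$, for every bounded measurable drift. For $\beta<1-\alpha$ even uniqueness in law can fail. The L\'{e}vy measure may be singular and non-symmetric. We also obtain Lipschitz stability and Malliavin differentiability. The results apply as well to SDE's in the plane driven by a L\'{e}vy sheet.

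\section{Introduction}

Consider the system of stochastic wave equations
\begin{equation}
\partial_t^2u-\partial_x^2u=b(t,x,u)+\dot L,\qquad t\geq0,\ x\in\R,  \label{wave}
\end{equation}
where $u$ takes values in $\R^d$, $b$ is a Borel function and $\dot L$ is a pure jump L\'{e}vy white noise in space and time, for instance an $\alpha$-stable one.

For Lipschitz or locally Lipschitz coefficients, wave equations with such noise are well understood. See \cite{Balan}, \cite{Jimenez}, \cite{BJQ}. Our question is how much regularity of $b$ is needed for uniqueness. We only assume that
\begin{equation}
\Vert b\Vert_\beta:=\sup_{t,x,u}|b(t,x,u)|+\sup_{t,x}\sup_{u\neq u'}\frac{|b(t,x,u)-b(t,x,u')|}{|u-u'|^\beta}<\infty  \label{norm}
\end{equation}
for some $0\leq\beta<1$. The case $\beta=0$ comprises all bounded Borel functions.

Brownian SDE's with bounded measurable drift are strongly well posed by the theorems of Zvonkin \cite{Zvonkin} and Veretennikov \cite{Ver}. The hyperbolic analogue, with a Brownian sheet as noise, was proved by Nualart and Tindel \cite{NT} for nondecreasing drifts. Differences of monotone functions are treated in \cite{BM} and bounded measurable drifts in \cite{BDMP}. A pathwise theory for continuous perturbations in the plane is developed in \cite{BHR}, \cite{BHK}; it asks for more than two derivatives of the averaged drift. For wave equations with irregular coefficients see also \cite{MP} and \cite{SK}.

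For SDE's with $\alpha$-stable noise, Tanaka, Tsuchiya and Watanabe \cite{TTW} showed that uniqueness can fail if $\beta<1-\alpha$. The strong well-posedness theorems for H\"{o}lder drifts in arbitrary dimension require $\beta>1-\alpha/2$, see \cite{Priola}, \cite{CZZ}. We know of no earlier uniqueness theorem for (\ref{wave}) with pure jump noise and a general H\"{o}lder drift.

In this paper we determine the critical exponent for (\ref{wave}). For all $d\geq1$ and $\alpha\in(0,2)$ there is a pathwise unique strong solution if
\begin{equation*}
\alpha+\beta>1
\end{equation*}
(Theorem \ref{Main}), and there are counterexamples whenever $\alpha+\beta<1$ (Theorem \ref{Sharp}). In particular the Zvonkin--Veretennikov theorem holds for (\ref{wave}) for every $\alpha>1$.

The exponent has a simple explanation. The part of $\nabla b$ with frequency $k$ has size $k^{1-\beta}$. Along the solution it decorrelates over a distance $k^{-\alpha}$ in \emph{each} characteristic direction, so its integral should gain a factor $k^{-\alpha}$. The difficulty is that the drift biases these oscillations. There is no Girsanov transformation which removes it, and for $\alpha<1$ it is larger than the noise at small scales along a characteristic. We deal with the bias by integrating out the small jumps in two disjoint characteristic strips. The mixed part of the resulting Hoeffding decomposition only involves the drift in one small cell. This leads to a bound on the Riemann function of the linearized equation which depends on $b$ only through $\Vert b\Vert_\beta$.

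Several ingredients come from earlier work. The splitting of an integral into martingale parts and conditional means is the idea behind stochastic sewing \cite{Le}, \cite{BHK}. Measuring the drift by its distance from a conditional expectation follows \cite{Ger}, \cite{BDG}. Lemma \ref{Approx} uses the argument for densities in \cite{DF}. Comparing an arbitrary solution with restarted regular ones is the Alekseev--Gr\"{o}bner method; compare \cite{Sha}. As in \cite{HP}, Malliavin differentiability follows from uniform bounds for the derivatives of approximating solutions.

Section 2 fixes the setting. Section 3 contains the averaging estimates and the bound for the Riemann function. In Section 4 we construct the solution, prove that it is unique and give the counterexamples.

\section{Framework}

\subsection{L\'{e}vy White Noise}

Let $\alpha\in(0,2)$ and let $\nu$ be a L\'{e}vy measure on $\R^d$ such that, for some $c_0>0$,
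\begin{equation}
c_0\,r^{2-\alpha}\leq\int_{|y|\leq r}\langle e,y\rangle^2\,\nu(dy)\leq c_0^{-1}r^{2-\alpha},\qquad 0<r\leq1,\ |e|=1.  \label{H}
\end{equation}
This holds for every $\alpha$-stable L\'{e}vy measure which is not carried by a hyperplane, and for its truncated and tempered versions. Nothing is assumed about the large jumps.

Write $s\leq z$ for the coordinatewise order on $\R^2$ and $[s,z]$ for the corresponding rectangle. Let $\HH$ be either the half-plane $\{z_1+z_2\geq0\}$ or the quadrant $[0,\infty)^2$, and put
\begin{equation*}
t(z)=z_1+z_2,\qquad \Delta(z)=\{s\in\HH:s\leq z\}.
\end{equation*}
Let $N$ be a Poisson random measure on $\HH\times\R^d$ with intensity $ds\,\nu(dy)$ and compensated measure $\widetilde N$. For bounded Borel sets $S\subset\HH$ define
\begin{equation*}
L(S)=\int_S\int_{|y|\leq1}y\,\widetilde N(ds,dy)+\int_S\int_{|y|>1}y\,N(ds,dy).
\end{equation*}
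We fix any complete filtration $(\mathcal F_r)_{r\geq0}$ such that the restriction of $N$ to $\{t(s)\leq r\}$ is $\mathcal F_r$-measurable and its restriction to $\{t(s)>r\}$ is independent of $\mathcal F_r$. A field is \emph{adapted} if its restriction to $\{t(s)\leq r\}$ is $\mathcal B\otimes\mathcal F_r$-measurable for each $r$. We always take jointly measurable versions, and $\Vert\cdot\Vert_p$, $p\ge 2$, is the norm of $L^p(\Omega)$.

The Malliavin derivative of a functional of $N$ is $D_{s,y}X=X(N+\delta_{(s,y)})-X(N)$. It is a closed operator on the space $\mathbb D^{1,2}$ of square integrable $X$ with $E\iint|D_{s,y}X|^2ds\,\nu(dy)<\infty$. See \cite{Last}.

\subsection{The Equation in Characteristic Coordinates}

We study the equation
\begin{equation}
u(z)=v(z)+\int_{\Delta(z)}b(s,u(s))\,ds+L(\Delta(z)),\qquad z\in\HH,  \label{eq}
\end{equation}
where $v$ is any $\mathcal B\otimes\mathcal F_0$-measurable field and $\Vert b\Vert_\beta$ is defined as in (\ref{norm}).

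On the half-plane, (\ref{eq}) is d'Alembert's formula for (\ref{wave}) in the variables $z_1=(t+x)/2$, $z_2=(t-x)/2$, and $v$ is the free wave with the given initial data. The change of variables rescales $\nu$, which preserves (\ref{H}), and may add a constant to $b$. On the quadrant, (\ref{eq}) is the SDE in the plane driven by a L\'{e}vy sheet.

\begin{definition}
Put $Z(z)=v(z)+L(\Delta(z))$. A solution of (\ref{eq}) is a field $u=Z+\psi$, where $\psi$ is continuous and adapted and a.s. $\psi(z)=\int_{\Delta(z)}b(s,u(s))ds$ for all $z$. It is strong if each $u(z)$ is a.s. a function of $v$ and of the restriction of $N$ to $\Delta(z)$.
\end{definition}

\subsection{H\"{o}lder Spaces and Frequency Decomposition}

The letters $j,k,K$ denote dyadic integers $1,2,4,\dots$. Fix a smooth function $\chi$ on $\R^d$ with $\chi(\omega)=1$ for $|\omega|\leq1$ and $\chi(\omega)=0$ for $|\omega|\geq2$. For bounded $f$ let $f_{\leq k}$ be its image under the Fourier multiplier $\chi(\omega/k)$. Put $f_1=f_{\leq1}$ and $f_k=f_{\leq k}-f_{\leq k/2}$ for $k\ge2$.

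Then $f_k$ lies in the space $\mathcal E_k$ of bounded functions with spectrum in $\{k/2\leq|\omega|\leq2k\}$, or in $\{|\omega|\leq2\}$ if $k=1$. For $0\leq\beta<1$, $g\in\mathcal E_k$ and $m=1,2$ we have (see \cite[Ch.~2]{BCD})
\begin{gather*}
\Vert f_k\Vert_\infty\leq Ck^{-\beta}\Vert f\Vert_\beta,\qquad \Vert\nabla f_{\leq k}\Vert_\infty\leq Ck^{1-\beta}\Vert f\Vert_\beta,\\
\Vert f_{\leq k}\Vert_\beta\leq C\Vert f\Vert_\beta,\qquad \Vert\nabla^mg\Vert_\infty\leq Ck^m\Vert g\Vert_\infty .
\end{gather*}
These operations are applied to $b(z,\cdot)$ for each $z$. We call $b$ \emph{band-limited} if the spectra of the functions $b(z,\cdot)$ lie in one ball. Then $b=\sum_{k\leq K}b_k$ for some $K$, and (\ref{eq}) is solved path by path by Picard iteration.

\section{Preliminary Results}

Assume that $\alpha+\beta>1$. Fix $\varepsilon>0$ so small that $\gamma:=\alpha-\varepsilon$ satisfies
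\begin{equation}
\gamma+\beta-1>\varepsilon .  \label{eps}
\end{equation}
In particular $\gamma>\varepsilon$. Put
\begin{equation*}
h_k=k^{-\gamma},\qquad \eta=1-\frac{1-\beta}{\gamma}\in(0,1).
\end{equation*}

\subsection{Smoothing and Martingale Estimates}

\begin{lemma}
\label{Smooth}Let $k\geq2$, let $S\subset\HH$ have area $h_k/2$ and put $\xi=\int_S\int_{|y|\leq1/k}y\,\widetilde N(ds,dy)$. Then $\Vert\xi\Vert_2\leq Ck^{\varepsilon/2-1}$ and
\begin{equation*}
\Vert E[g(\cdot+\xi)]\Vert_\infty\leq Ck^{-2}\Vert g\Vert_\infty,\qquad g\in\mathcal E_k .
\end{equation*}
\end{lemma}

\begin{proof}
The first bound follows from the isometry and (\ref{H}). The characteristic function of $k\xi$ is $\exp(-\frac12k^\varepsilon\Psi_k)$, where
\begin{equation*}
\Psi_k(\omega)=k^{-\alpha}\int_{|y|\leq1/k}\big(1-e^{ik\langle\omega,y\rangle}+ik\langle\omega,y\rangle\big)\nu(dy).
\end{equation*}
By (\ref{H}), on the annulus $\{1/4\leq|\omega|\leq3\}$ we have $\mathrm{Re}\,\Psi_k\geq c>0$, and each derivative of $\Psi_k$ is bounded, uniformly in $k$. Let $\chi_0$ be smooth, supported in this annulus and equal to $1$ near $\{1/2\leq|\omega|\leq2\}$. The $C^{d+1}$-norm of $\chi_0\exp(-\frac12k^\varepsilon\Psi_k)$ is at most $Ck^{\varepsilon(d+1)}e^{-ck^\varepsilon/2}\leq Ck^{-2}$. The same bound therefore holds for the $L^1$-norm of its convolution kernel. Apply this kernel to $g(\cdot/k)$.
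\end{proof}

\begin{lemma}
\label{Mart}Let $(\mathcal G_r)_{r\in\R}$ be a filtration, $\tau>0$ and $I$ a bounded interval. Let $X(r)$, $r\in I$, be a bounded measurable process such that $X(r)$ is $\mathcal G_r$-measurable and $E[X(r)|\mathcal G_{r-\tau}]=0$. Then for $p\geq2$
\begin{equation*}
\Big\Vert\int_IX(r)dr\Big\Vert_p\leq C\sqrt{p\tau}\Big(\int_I\Vert X(r)\Vert_p^2dr\Big)^{1/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $Y_m$ be the integral of $X$ over $I\cap(m\tau,(m+1)\tau]$. Both $(Y_{2m})$ and $(Y_{2m+1})$ are martingale differences. Real martingale differences $d_m$ satisfy $\Vert\sum d_m\Vert_p^2\leq(p-1)\sum\Vert d_m\Vert_p^2$, see \cite{Rio}. Apply this to each coordinate, and bound $\Vert Y_m\Vert_p$ by the Minkowski and Cauchy--Schwarz inequalities.
\end{proof}

\subsection{Averaging along the Characteristics}

For the rest of Section 3, $\HH$ is the quadrant, $v=0$, and $b=\sum_{k\leq K}b_k$ is band-limited with $\Vert b\Vert_\beta\leq B$. Thus
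\begin{equation}
u=Z+\psi,\qquad Z(z)=L([0,z]),\qquad\psi(z)=\int_{[0,z]}b(s,u(s))ds,  \label{Goursat}
\end{equation}
and $u(z)$ depends only on the noise in $[0,z]$. We consider frequencies $k\leq K$ and points $z$ with
\begin{equation*}
0<a(z):=z_1z_2\leq a_0 .
\end{equation*}
Constants $C$ depend only on $d,\alpha,\beta,c_0,B$ and $a_0$. They do \emph{not} depend on $K$ or on the exponent $q$ below.

For a Borel set $A\subset\HH\times\R^d$ we call a random variable \emph{free of $A$} if it is a function of $N|_{A^c}$. Let $P_A$ be the conditional expectation given $N|_{A^c}$. It integrates over an independent copy of $N|_A$, so these operators commute.

Let $k_0\geq2$ be a number to be chosen in Lemma \ref{Fluct}. Call $(z,k)$ \emph{admissible} if $k\geq k_0$ and
\begin{equation*}
\theta=\theta_k(z):=h_k/a(z)\leq1/2 .
\end{equation*}
With such a pair we associate the strips
\begin{equation*}
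S_1=((1-\theta)z_1,z_1]\times(0,z_2],\qquad S_2=(0,z_1]\times((1-\theta)z_2,z_2].
\end{equation*}
They have area $h_k$, and $S_1\cap S_2$ has area $\theta h_k$. We integrate out the small jumps in one half of each strip:
\begin{gather*}
A_1=\{(s,y):s\in S_1,\ s_2\leq z_2/2,\ |y|\leq1/k\},\\
A_2=\{(s,y):s\in S_2,\ s_1\leq z_1/2,\ |y|\leq1/k\},\\
P_i=P_{A_i},\qquad Q_i=1-P_i .
\end{gather*}
The sets $A_1$ and $A_2$ are disjoint. If $s\leq z$ and $s\notin S_i$, then every function of the noise in $[0,s]$ is free of $A_i$.

For $s\leq z$ let $\xi_i(s)$ be the integral of $y\,\widetilde N$ over the part of $A_i$ above $[0,s]$. Then $Z(s)-\xi_i(s)$ is free of $A_i$ and $\Vert\xi_i(s)\Vert_2\leq Ck^{\varepsilon/2-1}$. Suppose that $w_0$ is free of $A_i$ and $X$ is bounded. Replacing $X$ by $P_iX$ and using Lemma \ref{Smooth} and $k^{-2}\leq h_k\leq a_0\theta$, we get
\begin{equation}
|P_i\,g(\xi_i(z)+w_0+X)|\leq C\Vert g\Vert_\infty\big(\theta+kP_i|Q_iX|\big),\qquad g\in\mathcal E_k.  \label{freeze}
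\end{equation}

We first estimate how much the drift depends on the jumps in $A_i$.

\begin{lemma}
\label{Fluct}One can choose $k_0$, independently of $K$, such that for all admissible $(z,k)$, all $s\leq z$, $q\geq2$ and $i=1,2$
\begin{equation*}
\big\Vert P_i|Q_i\psi(s)|\big\Vert_q\leq C\sqrt{q\theta}/k .
\end{equation*}
\end{lemma}

\begin{proof}
Fix $q$. Let $\Gamma$ be the supremum of $k\theta^{-1/2}\Vert P_i|Q_i\psi(s)|\Vert_q$ over all admissible $(z,k)$, $s\leq z$ and $i=1,2$. It is finite, because $|Q_i\psi(s)|\leq2Bh_k$ and $k\leq K$. In this proof $C_0$ may depend on $k_0$, while $C$ does not.

Fix an admissible pair $(z,k)$. By symmetry take $i=1$, and drop the index from $A_1,P_1,Q_1,\xi_1$. The field
\begin{equation}
\hat u(s)=Z(s)-\xi(s)+P\psi(s),\qquad s\leq z,  \label{uhat}
\end{equation}
is free of $A$ and depends only on the noise in $[0,s]$. Moreover $u=\hat u+\xi+Q\psi$.

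$\mathbf{(A)}$ We average along the strip $S_1$. Fix $s_1\in((1-\theta)z_1,z_1]$, $\ell\leq z_2$ and $j\leq K$, and put $\tau=h_j/s_1$. Let $g_r\in\mathcal E_j$ be a bounded, measurable, deterministic family. We claim that for $w=u$ and for $w=\hat u$
\begin{align}
\Big\Vert\int_0^\ell g_r(w(s_1,r))dr\Big\Vert_q\leq{}& C\sqrt{q\tau}\Big(\int_0^\ell\Vert g_r\Vert_\infty^2dr\Big)^{1/2}  \notag\\
&+(C_0+C\Gamma)\int_0^\ell\Vert g_r\Vert_\infty\sqrt{\tau/r}\,dr.  \label{line}
\end{align}
For $s=(s_1,r)$ we have $\theta_j(s)=\tau/r$. If $(s,j)$ is not admissible, then $\tau/r\geq\min(1/2,h_{k_0}/a_0)$. The last term of (\ref{line}) covers these $r$.

If $(s,j)$ is admissible, let $A',P',Q'$ be the objects $A_2,P_2,Q_2$ of this pair. Since $s_1/2\leq(1-\theta)z_1$, the sets $A'$ and $A$ are disjoint. Hence (\ref{freeze}) for $(s,j)$ applies to $u(s)$ with $X=\psi(s)$, and to $\hat u(s)$ with $X=P\psi(s)$. As $P'|Q'P\psi(s)|\leq PP'|Q'\psi(s)|$, in both cases
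\begin{equation*}
\Vert P'g_r(w(s))\Vert_q\leq C(1+\Gamma)\Vert g_r\Vert_\infty\sqrt{\tau/r}.
\end{equation*}
The remaining part $Q'g_r(w(s))$, set to zero for non-admissible pairs, satisfies the assumptions of Lemma \ref{Mart}. Here $\mathcal G_r$ is generated by the noise with second coordinate at most $r$. This proves (\ref{line}).

$\mathbf{(B)}$ Let $s'\leq z$ and $R=S_1\cap[0,s']$. Then $Q\psi(s')=Q\int_Rb(s,u(s))ds$, and $Q$ annihilates $b_{\leq k}(s,\hat u(s))$. Omitting the argument $s$, we obtain $Q\psi(s')=Q(X_0+\sum_{j\leq K}X_j)$ with
\begin{equation*}
X_0=\int_R[b_{\leq k}(u)-b_{\leq k}(\hat u+\xi)],\qquad
X_j=\begin{cases}\int_R[b_j(\hat u+\xi)-b_j(\hat u)],&j\leq k,\\[2pt] \int_Rb_j(u),&j>k.\end{cases}
\end{equation*}
Note that $P|QX|\leq2P|X|$ for any $X$. Since $u-\hat u-\xi=Q\psi$,
\begin{equation*}
\Vert P|X_0|\Vert_q\leq Ch_kk^{1-\beta}\,\Gamma\sqrt\theta/k .
\end{equation*}

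For $j>k$ apply (\ref{line}) with $w=u$ and $g_r=b_j(s,\cdot)$, so that $\Vert g_r\Vert_\infty\leq G_j:=Cj^{-\beta}$.

For $j\leq k$ fix $N|_A$ and apply (\ref{line}) with $w=\hat u$ and $g_r=b_j(s,\cdot+\xi(s))-b_j(s,\cdot)$. This is allowed because $\hat u$ is independent of $N|_A$. By Minkowski's inequality, $\Vert P|X_j|\Vert_q$ is at most the mean over $N|_A$ of the conditional $L^q$-norm of $X_j$. The $L^2$-norm of $\Vert g_r\Vert_\infty$ is at most $G_j:=Cj^{1-\beta}k^{\varepsilon/2-1}$.

In both cases the integral in $r$ contributes at most $(C_0\sqrt q+C\Gamma)G_j\sqrt{\tau z_2}$, and $\tau\leq2h_j/z_1$. Integration in $s_1$ over an interval of length at most $\theta z_1$ gives
\begin{equation*}
\Vert P|X_j|\Vert_q\leq(C_0\sqrt q+C\Gamma)\,G_j\sqrt{\theta h_kh_j}.
\end{equation*}
We sum over $j$ and multiply by $k\theta^{-1/2}$. This yields $\Gamma\leq(C_0\sqrt q+C\Gamma)\sup_{k\geq k_0}\delta_k$, where
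\begin{equation*}
\delta_k=k^{1-\beta-\gamma}+k^{(\varepsilon-\gamma)/2}\sum_{j\leq k}j^{1-\beta-\gamma/2}+k^{1-\gamma/2}\sum_{j>k}j^{-\beta-\gamma/2}.
\end{equation*}
The sums are dyadic, so $\delta_k\leq C(k^{(\varepsilon-\gamma)/2}+k^{\varepsilon/2+1-\beta-\gamma})\log k$. By (\ref{eps}) this tends to $0$. Choose $k_0$ with $C\sup_{k\geq k_0}\delta_k\leq1/2$ and absorb $\Gamma$.
\end{proof}

From now on $k_0$ is fixed. The next lemma shows that the gains from the two directions multiply.

\begin{lemma}
\label{Bias}Let $(z,k)$ be admissible, $g\in\mathcal E_k$ and $q\geq2$. Then
\begin{equation*}
\Vert P_i\,g(u(z))\Vert_q\leq C\sqrt{q\theta}\,\Vert g\Vert_\infty,\qquad\Vert P_1P_2\,g(u(z))\Vert_q\leq Cq\theta\,\Vert g\Vert_\infty .
\end{equation*}
\end{lemma}

\begin{proof}
The first bound follows from (\ref{freeze}) and Lemma \ref{Fluct}. For the second, let $\Vert g\Vert_\infty=1$ and write, at the point $z$,
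\begin{equation*}
\psi=P_1P_2\psi+\psi_1+\psi_2+\psi_{12},
\end{equation*}
with $\psi_1=Q_1P_2\psi$, $\psi_2=P_1Q_2\psi$ and $\psi_{12}=Q_1Q_2\psi$. By Taylor's formula
\begin{equation*}
g(Z+\psi)=g(Z+P_2\psi)+g(Z+P_1\psi)-g(Z+P_1P_2\psi)+\rho,
\end{equation*}
where $|\rho|\leq Ck^2|\psi_1||\psi_2|+Ck|\psi_{12}|$. By (\ref{freeze}), the image under $P_1P_2$ of each of the first three terms is bounded by $C\theta$.

The sets $A_1,A_2$ are disjoint, $\psi_1$ is free of $A_2$ and $\psi_2$ is free of $A_1$. Therefore
\begin{equation*}
P_1P_2(|\psi_1||\psi_2|)=P_1|\psi_1|\cdot P_2|\psi_2|\leq P_2P_1|Q_1\psi|\cdot P_1P_2|Q_2\psi| .
\end{equation*}
By Lemma \ref{Fluct} with exponent $2q$, the $L^q$-norm of this product is at most $Cq\theta k^{-2}$.

Finally, $\psi_{12}=\int_{S_1\cap S_2}Q_2Q_1[b(s,u(s))-b(s,\hat u(s))]ds$ with $\hat u$ from (\ref{uhat}). The bound $\Vert b\Vert_\beta\le B$ and Jensen's inequality give
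\begin{equation*}
P_1P_2|\psi_{12}|\leq4B\int_{S_1\cap S_2}P_2\Big[\big(P_1|\xi_1(s)|+P_1|Q_1\psi(s)|\big)^\beta\Big]ds .
\end{equation*}
By Lemma \ref{Fluct} and (\ref{eps}), $k\Vert P_1P_2|\psi_{12}|\Vert_q\leq Ck\theta h_k(\sqrt q\,k^{\varepsilon/2-1})^\beta\leq Cq\theta$.
\end{proof}

We say that a rectangle has \emph{corner} $z$ and \emph{relative sides} $\mu_1,\mu_2\in(0,1]$ if, up to its boundary, it equals $\prod_i[(1-\mu_i)z_i,z_i]$.

\begin{lemma}
\label{Rect}Let $q\geq4$, $1\leq n\leq q$ and $2\leq p\leq p'\leq4$ with $1/p=1/p'+1/q$. Let $R$ have corner $z$ and relative sides $\mu_1,\mu_2\leq1/q$. Let $W$ be a bounded matrix field such that $W(s)$ depends only on the noise in $[0,s]$. Suppose that $\Vert W(s)\Vert_{p'}\leq\Lambda/n$ for $s\in R$, and that
\begin{equation*}
\Vert Q_iW(s)\Vert_{p'}\leq\Lambda\sqrt{\theta_k(s)/n},\qquad\Vert Q_1Q_2W(s)\Vert_{p'}\leq\Lambda\theta_k(s)
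\end{equation*}
for the operators of each admissible pair $(s,k)$ with $s\in R$. Then
\begin{equation*}
\Big\Vert\int_R\nabla b(s,u(s))W(s)ds\Big\Vert_p\leq C\,\frac\Lambda n\,a(z)^\eta\sqrt{\mu_1\mu_2}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $a=a(z)$. For fixed $k$ let $G(s)=\nabla b_k(s,u(s))$, $Y=GW$ and $M=k^{1-\beta}\Lambda/n$. Since $0<1-\beta<\gamma$, we have $\sum_kk^{1-\beta}\min(h_k,a)\leq Ca^\eta$. It therefore suffices to prove
\begin{equation}
\Big\Vert\int_RY\Big\Vert_p\leq CM\min(h_k,a)\sqrt{\mu_1\mu_2}.  \label{onek}
\end{equation}
Clearly $\Vert Y(s)\Vert_p\leq CM$. This gives (\ref{onek}) if $h_k>a/4$ or $k<k_0$.

In the remaining case put $\vartheta=h_k/a$. For $s\in R$ we have $a(s)\geq9a/16$. So $(s,k)$ is admissible, $\theta_k(s)\leq2\vartheta$, and the strip $S_i$ of this pair has width at most $\tau_i=2\vartheta z_i$. With the operators of $(s,k)$,
\begin{align*}
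P_iY&=(P_iG)(P_iW)+P_i(G\,Q_iW),\\
P_1P_2Y&=(P_1P_2G)(P_1P_2W)+P_1[(P_2G)(Q_1P_2W)]\\
&\quad+P_2[(P_1G)(P_1Q_2W)]+P_1P_2[G\,Q_1Q_2W].
\end{align*}
H\"{o}lder's inequality, Lemma \ref{Bias} and $n\leq q$ give
\begin{equation*}
\Vert P_iY\Vert_p\leq CM\sqrt{q\vartheta},\qquad\Vert P_1P_2Y\Vert_p\leq CMq\vartheta .
\end{equation*}

Now split $Y=Q_1Q_2Y+Q_2P_1Y+Q_1P_2Y+P_1P_2Y$. Let $\mathcal G^i_r$ be generated by the noise with $i$-th coordinate at most $r$. A term containing $Q_i$ is $\mathcal G^i_{s_i}$-measurable and has conditional mean zero given $\mathcal G^i_{s_i-\tau_i}$. Both properties survive integration in the other coordinate. We apply Lemma \ref{Mart} twice to the first term and once to the second, and obtain
\begin{align*}
\Big\Vert\int_RQ_1Q_2Y\Big\Vert_p&\leq CM\sqrt{\tau_1\tau_2\,a\mu_1\mu_2}\leq CMh_k\sqrt{\mu_1\mu_2},\\
\Big\Vert\int_RQ_2P_1Y\Big\Vert_p&\leq CM\sqrt{q\vartheta}\;\mu_1z_1\sqrt{\tau_2\mu_2z_2}\leq CMh_k\sqrt{\mu_1\mu_2}\sqrt{q\mu_1},\\
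\Big\Vert\int_RP_1P_2Y\Big\Vert_p&\leq CMh_k\,q\mu_1\mu_2 .
\end{align*}
The third term is symmetric to the second. As $q\mu_i\leq1$, (\ref{onek}) follows.
\end{proof}

\subsection{The Riemann Function}

\begin{theorem}
\label{Riemann}Let $u$ be given by (\ref{Goursat}) and let $J$ solve
\begin{equation*}
J(z)=I+\int_{[0,z]}\nabla b(s,u(s))J(s)ds .
\end{equation*}
Then $\Vert J(z)\Vert_2\leq C$ for $a(z)\leq a_0$, where $C$ depends only on $d,\alpha,\beta,c_0,B$ and $a_0$.
\end{theorem}

\begin{proof}
We have $J=\sum_{n\geq0}J_n$, where $J_0=I$, $F_n(s)=\nabla b(s,u(s))J_{n-1}(s)$ and $J_n(z)=\int_{[0,z]}F_n$. Fix $m\geq1$ and put $q=4m$ and $1/p_n=1/4+n/q$. Thus $p_0=4$ and $p_m=2$.

Put $\Lambda_n=(C_1q)^n/(n!)^2$, with a constant $C_1$ independent of $m$ to be chosen. We prove by induction on $n=1,\dots,m$ that
\begin{equation}
\Big\Vert\int_RF_n\Big\Vert_{p_n}\leq\Lambda_n\,a(z)^{n\eta}\prod_{i=1,2}\min(\mu_i,1/n)^{1/2}  \label{ind}
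\end{equation}
for every rectangle $R$ with corner $z$ and relative sides $\mu_1,\mu_2$.

First let $R'$ have corner $z'$ and relative sides $\mu_i'\leq1/q$. Then $W=J_{n-1}$ satisfies the assumptions of Lemma \ref{Rect} on $R'$ with $p'=p_{n-1}$ and $\Lambda=C\Lambda_{n-1}a(z')^{(n-1)\eta}$. For $n=1$ this is obvious. For $n\geq2$ it follows from (\ref{ind}) for $n-1$, since
\begin{equation*}
W(s)=\int_{[0,s]}F_{n-1},\quad Q_iW(s)=Q_i\int_{S_i}F_{n-1},\quad Q_1Q_2W(s)=Q_1Q_2\int_{S_1\cap S_2}F_{n-1}.
\end{equation*}
Hence
\begin{equation}
\Big\Vert\int_{R'}F_n\Big\Vert_{p_n}\leq C\,\frac{\Lambda_{n-1}}n\,a(z')^{n\eta}\sqrt{\mu_1'\mu_2'}.  \label{small}
\end{equation}

For general $R$, cut the $i$-th side at the points $z_i(1-1/q)^l$, $l\geq0$. Let $\mu_{i,l}\leq1/q$ be the length of the $l$-th piece divided by its right endpoint, with $\mu_{i,l}=0$ if the piece is empty. Put $\varrho=(1-1/q)^{n\eta}$. Then $\sum_l\varrho^l\leq Cq/n$, and so $\sum_l\varrho^l\mu_{i,l}\leq C/n$. If $\mu_i\leq1/2$, we also have $\sum_l\mu_{i,l}\leq2\mu_i$. By the Cauchy--Schwarz inequality,
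\begin{equation*}
\sum_l\varrho^l\sqrt{\mu_{i,l}}\leq C\sqrt{q/n}\,\min(\mu_i,1/n)^{1/2}.
\end{equation*}
Summing (\ref{small}) over the pieces of $R$ gives (\ref{ind}) with $Cq\Lambda_{n-1}/n^2$ in place of $\Lambda_n$. This closes the induction if $C_1\geq C$.

Take $n=m$ and $R=[0,z]$. Since $m^m\leq e^mm!$, we find $\Vert J_m(z)\Vert_2\leq(4eC_1a_0^\eta)^m/m!$, which is summable.
\end{proof}

\section{Construction of Solutions via the Riemann Function}

We return to the general equation (\ref{eq}) and fix $T>0$. Until Theorem \ref{Sharp} we assume $\alpha+\beta>1$. For a bounded adapted field $F$ write
\begin{equation*}
w_F(z)=Z(z)+\int_{\Delta(z)}F(s)ds .
\end{equation*}
Such a field is only adapted in time. Its value at $z$ may depend on noise outside $\Delta(z)$ and on additional randomness, so Section 3 does not apply to it directly. We compare it with solutions that are restarted at intermediate times.

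\begin{lemma}
\label{Stab}Let $b$ be band-limited with $\Vert b\Vert_\beta\leq B$, and let $u$ solve (\ref{eq}). Then for every bounded adapted $F$ and $t(z)\leq T$
\begin{equation}
\Vert w_F(z)-u(z)\Vert_2\leq C\int_{\Delta(z)}\Vert F(s)-b(s,w_F(s))\Vert_2\,ds,  \label{stab}
\end{equation}
where $C$ depends only on $d,\alpha,\beta,c_0,B$ and $T$.
\end{lemma}

\begin{proof}
Put $f(s)=F(s)-b(s,w_F(s))$. For $r\geq0$ define $U^r$ and $J^r$ path by path by
\begin{align*}
U^r(z)&=Z(z)+\int_{\Delta(z)}\big[b(s,U^r(s))+f(s)\mathbf 1_{\{t(s)\leq r\}}\big]ds,\\
J^r(z;\zeta)&=I+\int_{[\zeta,z]}\nabla b(s,U^r(s))J^r(s;\zeta)ds,\qquad\zeta\in\Delta(z).
\end{align*}
Then $U^0=u$ and $U^{t(z)}(z)=w_F(z)$. We claim that
\begin{equation}
E\big[|J^r(z;\zeta)|^2\,\big|\,\mathcal F_{t(\zeta)}\big]\leq C\qquad\text{if }r\leq t(\zeta).  \label{cond}
\end{equation}
Let $\mathcal Q=\{s:s\geq\zeta\}$, and let $\mathcal G$ be generated by $\mathcal F_{t(\zeta)}$ and the noise outside $\mathcal Q$. The noise in $\mathcal Q$ is independent of $\mathcal G$. If $s\notin\mathcal Q$, then $\Delta(s)$ does not meet $\mathcal Q$, so $U^r(s)$ is $\mathcal G$-measurable. For $s\in\mathcal Q$ we thus have
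\begin{equation*}
U^r(s)=\tilde v(s)+L([\zeta,s])+\int_{[\zeta,s]}b(s',U^r(s'))ds'
\end{equation*}
with a $\mathcal G$-measurable field $\tilde v$. Given $\mathcal G$, the field $U^r-\tilde v$ solves (\ref{Goursat}), translated by $\zeta$, with the drift $b(s,\tilde v(s)+\cdot)$. This drift is band-limited and has norm at most $B$. Theorem \ref{Riemann} with $a_0=T^2$ gives (\ref{cond}).

Let $\delta>0$ and $V=U^{r+\delta}-U^r$. Gronwall's lemma gives $V=O(\delta)$ on $\Delta(z)$. Here the constants in $O(\cdot)$ are deterministic and uniform in $r$, but may depend on $b$ and $F$. Consequently $V$ solves on $\Delta(z)$ the linear equation
\begin{equation*}
V=\int_{\Delta(\cdot)}\big[\nabla b(s,U^r(s))V(s)+\phi(s)\big]ds,\qquad\phi=f\mathbf 1_{\{r<t(\cdot)\leq r+\delta\}}+O(\delta^2).
\end{equation*}
By Fubini's theorem its solution is $V(z)=\int_{\Delta(z)}J^r(z;\zeta)\phi(\zeta)d\zeta$. Since $f(\zeta)$ is $\mathcal F_{t(\zeta)}$-measurable, (\ref{cond}) implies
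\begin{equation*}
\Vert U^{r+\delta}(z)-U^r(z)\Vert_2\leq C\int_{\Delta(z)}\mathbf 1_{\{r<t(\zeta)\leq r+\delta\}}\Vert f(\zeta)\Vert_2\,d\zeta+O(\delta^2).
\end{equation*}
Take $\delta=t(z)/n$, sum over $r=0,\delta,\dots,(n-1)\delta$ and let $n\to\infty$.
\end{proof}

\begin{lemma}
\label{Approx}Let $\Vert b\Vert_\beta<\infty$, $B'>0$, and let $z$ be an interior point of $\HH$. Let $\mathcal W$ be the closure in probability of $\{w_F(z):F\text{ adapted},\ |F|\leq B'\}$. Then
\begin{equation*}
\lim_{K\to\infty}\,\sup_{w\in\mathcal W}\Vert(b-b_{\leq K})(z,w)\Vert_2=0 .
\end{equation*}
\end{lemma}

\begin{proof}
For $\beta>0$, $b_{\leq K}\to b$ uniformly. Let $\beta=0$, so that $\gamma>1$. For large $j$ choose $r$ such that $S=\Delta(z)\cap\{t(s)>r\}$ has area $h_j/2$, and let $\xi$ be as in Lemma \ref{Smooth} for the frequency $j$. Then $w_F(z)=\xi+w_0+\int_SF$ with $w_0$ independent of $\xi$. For continuous $\varphi:\R^d\to[0,1]$ with compact support it follows that
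\begin{equation*}
|E[\varphi_j(w_F(z))]|\leq C(j^{-2}+jh_j)\leq Cj^{1-\gamma}.
\end{equation*}
The series $\varphi=\varphi_{\leq k}+\sum_{j>k}\varphi_j$ converges uniformly. So for all large $k$, uniformly in $F$,
\begin{equation*}
E[\varphi(w_F(z))]\leq Ck^d\Vert\varphi\Vert_{L^1}+Ck^{1-\gamma}.
\end{equation*}
This bound passes to all $w\in\mathcal W$. By regularity of measures it then holds for indicators of Borel sets. Hence the laws of $w\in\mathcal W$ are uniformly absolutely continuous. They are tight, because $|w-Z(z)|\leq B'|\Delta(z)|$. The functions $b_{\leq K}(z,\cdot)$ converge to $b(z,\cdot)$ boundedly and almost everywhere, so Egorov's theorem completes the proof.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{Main}Let $d\geq1$, $\alpha\in(0,2)$, and let $\nu$ satisfy (\ref{H}). Suppose that $\Vert b\Vert_\beta<\infty$ for some $\beta\in[0,1)$ with $\alpha+\beta>1$. Then, on the half-plane and on the quadrant:
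\begin{enumerate}
\item Equation (\ref{eq}) has a global strong solution $u=Z+\psi$.
\item The estimate (\ref{stab}) holds for every bounded adapted $F$. In particular, every solution of (\ref{eq}) coincides with $u$.
\item If $v$ is deterministic, then $\psi(z)\in\mathbb D^{1,2}$, and $\Vert D_{s,y}\psi(z)\Vert_2\leq C\min(|y|,1)$ for $t(z)\leq T$ and a.e. $(s,y)$. If also $\int|y|^2\nu(dy)<\infty$, then $u(z)\in\mathbb D^{1,2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{1.} \emph{Existence}: Let $u^K=Z+\psi^K$ be the solution with drift $b_{\leq K}$. The norms $\Vert b_{\leq K}\Vert_\beta$ are bounded uniformly in $K$. Lemma \ref{Stab} gives
\begin{equation*}
\Vert u^{K'}(z)-u^K(z)\Vert_2\leq C\int_{\Delta(z)}\Vert(b_{\leq K'}-b_{\leq K})(s,u^{K'}(s))\Vert_2\,ds .
\end{equation*}
By Lemma \ref{Approx} and dominated convergence, this tends to $0$ as $K,K'\to\infty$. On compact sets the $\psi^K$ have a common deterministic Lipschitz constant. Hence a subsequence converges a.s. locally uniformly to a continuous adapted field $\psi$. Each $\psi(z)$ is a function of $v$ and of the noise in $\Delta(z)$.

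Put $u=Z+\psi$. At an interior point $s$ and for any dyadic $k$,
\begin{align*}
\Vert b_{\leq K}(u^K)-b(u)\Vert_2\leq{}&\Vert(b_{\leq K}-b_{\leq k})(u^K)\Vert_2+\Vert b_{\leq k}(u^K)-b_{\leq k}(u)\Vert_2\\
&+\Vert(b_{\leq k}-b)(u)\Vert_2 .
\end{align*}
Let $K\to\infty$ and then $k\to\infty$. By Lemma \ref{Approx} the left side tends to $0$. So we may pass to the limit in the equation, and $u$ is a strong solution.

\textbf{2.} \emph{Stability and uniqueness}: Apply Lemma \ref{Stab} to $b_{\leq K}$ and let $K\to\infty$, using Lemma \ref{Approx}. This gives (\ref{stab}) for $b$. Any solution $\tilde u$ equals $w_F$ with $F(s)=b(s,\tilde u(s))$. For this $F$ the right side of (\ref{stab}) vanishes. Since $\tilde u-u$ is continuous, $\tilde u=u$ a.s.

\textbf{3.} \emph{Malliavin differentiability}: Adding a point $(s,y)$ to $N$ has the same effect as adding $y\mathbf 1_{\{\cdot\geq s\}}$ to $v$. For $\lambda\in[0,1]$ let $u^{K,\lambda}$ be the solution with drift $b_{\leq K}$ and data $v+\lambda y\mathbf 1_{\{\cdot\geq s\}}$. For $s\in\Delta(z)$ we have $\partial_\lambda u^{K,\lambda}(z)=J(z;s)y$, where $J$ is the Riemann function along $u^{K,\lambda}$. By (\ref{cond}) with $f=0$, we get $\Vert D_{s,y}\psi^K(z)\Vert_2\leq C|y|$.

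Moreover $D_{s,y}\psi^K(z)$ is uniformly bounded, and it vanishes for $s\notin\Delta(z)$. Thus $D\psi^K(z)$ is bounded in $L^2(\Omega\times\HH\times\R^d)$. Since $D$ is closed, $\psi(z)\in\mathbb D^{1,2}$ and the derivatives converge weakly. The bound is preserved in the weak limit. The last assertion follows from $D_{s,y}Z(z)=y\mathbf 1_{\Delta(z)}(s)$.
\end{proof}

The condition $\alpha+\beta>1$ cannot be replaced by a smaller threshold. The following examples are hyperbolic versions of the one in \cite{TTW}.

\begin{theorem}
\label{Sharp}Let $0<\beta<1-\alpha$ and $v=0$.
\begin{enumerate}
\item For every $d$, every $\nu$ satisfying (\ref{H}) and both choices of $\HH$, there is a drift with $\Vert b\Vert_\beta<\infty$ for which (\ref{eq}) has two strong solutions with different laws.
\item On the half-plane, for $d=1$ and $\nu(dy)=|y|^{-1-\alpha}\mathbf 1_{\{y<0\}}dy$, the drift can be chosen independent of $z$.
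\end{enumerate}
\end{theorem}

\begin{proof}
Since $\alpha<1$, summing (\ref{H}) over dyadic shells gives $\int\min(|y|/r,1)\nu(dy)\leq Cr^{-\alpha}$ for $r\leq1$. In particular $m=\int_{|y|\leq1}y\,\nu(dy)$ exists. Put
\begin{equation*}
Y(z)=\int_{\Delta(z)}\int y\,N(ds,dy),\qquad V(z)=\int_{\Delta(z)}\int|y|\,N(ds,dy).
\end{equation*}
Then $Z=Y-m|\Delta(\cdot)|$, and by subadditivity
\begin{equation}
E[\min(V(z)/r,1)]\leq C\,t(z)^2r^{-\alpha},\qquad r\leq1.  \label{V}
\end{equation}
Let $\kappa=2/(1-\beta)$, so that $2+\kappa\beta=\kappa$ and $2<\kappa<2/\alpha$. Let $\sigma(x)=\mathrm{sgn}(x)\min(|x|^\beta,1)$ for $x\in\R$.

\textbf{1.} Let $\Sigma=\{z\in(0,\infty)^2:1/2\leq z_1/z_2\leq2\}$ and $b(z,u)=m+\mathbf 1_\Sigma(z)\sigma(u_1)e_1$. Then $u=Y+\phi e_1$ solves (\ref{eq}) if $\phi$ is a fixed point of
\begin{equation*}
\Phi(\phi)(z)=\int_{\Delta(z)\cap\Sigma}\sigma(Y_1(s)+\phi(s))ds .
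\end{equation*}
This map is monotone. Its iterates $\phi_n$, started from $\phi_0(z)=|\Delta(z)\cap\Sigma|$, decrease to a fixed point, which defines a strong solution.

Choose $0<\delta\leq1/36$ with $(3^{-\kappa}\delta/2)^\beta\geq36\delta$. By (\ref{V}) and the Borel--Cantelli lemma along $t=2^{-l}$, there is a.s. a $t_0\in(0,1]$ such that $V((t,t))\leq\delta t^\kappa/2$ for all $t\leq t_0$. So $|Y(z)|\leq\delta t(z)^\kappa/2$ on $\Sigma_0=\Sigma\cap\{t(z)\leq t_0\}$.

For $z\in\Sigma_0$ and $t=t(z)$, the set $\Delta(z)\cap\Sigma$ contains the square $[t/6,t/3]^2$. Thus $\phi_0(z)\geq\delta t^\kappa$. If $\phi_n\geq\delta t(\cdot)^\kappa$ on $\Sigma_0$, the integrand of $\Phi(\phi_n)$ is positive there and
\begin{equation*}
\phi_{n+1}(z)\geq\frac{t^2}{36}\Big(\frac\delta2\Big(\frac t3\Big)^\kappa\Big)^\beta\geq\delta t^\kappa .
\end{equation*}
Hence our solution satisfies $u_1>0$ on $\Sigma_0$. Starting from $-\phi_0$ we get in the same way a strong solution with $u_1<0$ on $\Sigma_0$. The two laws are different.

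\textbf{2.} Let $b(u)=m+\sigma(u_+)$. Since $Y\leq0$, the field $u=Y$ is a solution. A second strong solution is $Y+\lim\phi_n$, where $\phi_0=t^2/2$ and $\phi_{n+1}=\int_{\Delta(\cdot)}\sigma((Y+\phi_n)_+)$ is again decreasing in $n$.

We work on $\{0<t\leq1\}$. Note that $\int_{\Delta(z)}f(t(s))ds=\int_0^t(t-r)f(r)dr$ for $t=t(z)$. Let $\varphi=ct^\kappa$ with $c^{1-\beta}\kappa(\kappa-1)=1$. Then $\int_{\Delta(\cdot)}\varphi^\beta=\varphi\leq t^2/2$. Put $\rho_n=(1-\phi_n/\varphi)_+$, so that $\rho_0=0$. From $\sigma((\varphi-x)_+)\geq\varphi^\beta(1-x/\varphi)_+$ for $x\geq0$ we get
\begin{equation*}
\varphi\,\rho_{n+1}\leq\int_{\Delta(\cdot)}\varphi^\beta\big(\rho_n+\min(V/\varphi,1)\big).
\end{equation*}
By (\ref{V}), $E[\min(V/\varphi,1)]\leq Ct^\lambda$ with $\lambda=2-\alpha\kappa>0$. Hence $E[\rho_n]\leq Mt^\lambda$ implies
\begin{equation*}
E[\rho_{n+1}]\leq\varrho(M+C)t^\lambda,\qquad\varrho=\frac{\kappa(\kappa-1)}{(\kappa+\lambda)(\kappa+\lambda-1)}<1 .
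\end{equation*}
By induction $E[\rho_n]\leq C\varrho(1-\varrho)^{-1}t^\lambda$ for all $n$. So the second solution is positive at $z$ with probability tending to $1$ as $t(z)\to0$, whereas $Y\leq0$.
\end{proof}

\begin{remark}
Theorem \ref{Main} needs no regularity of $v$, and none of $b$ in space and time. An additional independent noise can therefore be included in $v$. We make no claim at the endpoint $\alpha+\beta=1$, or for distribution-valued drifts.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{Balan} R. M. Balan, Stochastic wave equation with L\'{e}vy white noise. arXiv:2111.14242.

\bibitem{BJQ} R. M. Balan, J. J. Jim\'{e}nez, L. Quer-Sardanyons, Global well-posedness for hyperbolic SPDEs with non-Lipschitz coefficients driven by space-time L\'{e}vy white noise. arXiv:2511.23420.

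\bibitem{BHK} F. Bechtold, F. A. Harang, H. Kern, A multiparameter stochastic sewing lemma and the regularity of local times associated to Gaussian sheets. arXiv:2307.11527.

\bibitem{BHR} F. Bechtold, F. A. Harang, N. Rana, Non-linear Young equations in the plane and pathwise regularization by noise for the stochastic wave equation. arXiv:2206.05360.

\bibitem{BDMP} A.-M. Bogso, M. Dieye, O. Menoukeu Pamen, F. Proske, Smoothness of solutions of hyperbolic stochastic partial differential equations with $L^\infty$-vector fields. arXiv:2212.08466.

\bibitem{BM} A.-M. Bogso, O. Menoukeu Pamen, Malliavin differentiability of solutions of hyperbolic stochastic partial differential equations with irregular drifts. arXiv:2210.04694.

\bibitem{BDG} O. Butkovsky, K. Dareiotis, M. Gerencs\'{e}r, Strong rate of convergence of the Euler scheme for SDEs with irregular drift driven by L\'{e}vy noise. arXiv:2204.12926.

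\bibitem{CZZ} Z.-Q. Chen, X. Zhang, G. Zhao, Supercritical SDEs driven by multiplicative stable-like L\'{e}vy processes. Trans. Amer. Math. Soc. 374 (2021).

\bibitem{DF} A. Debussche, N. Fournier, Existence of densities for stable-like driven SDE's with H\"{o}lder continuous coefficients. J. Funct. Anal. 264 (2013).

\bibitem{Ger} M. Gerencs\'{e}r, Regularisation by regular noise. Stoch. Partial Differ. Equ. Anal. Comput. 11 (2023).

\bibitem{HP} S. Haadem, F. Proske, On the construction and Malliavin differentiability of solutions of L\'{e}vy noise driven SDE's with singular coefficients. J. Funct. Anal. 266 (2014).

\bibitem{Jimenez} J. J. Jim\'{e}nez, Stochastic wave equation with heavy-tailed noise: Uniqueness of solutions and past light-cone property. arXiv:2310.05907.

\bibitem{Last} G. Last, Stochastic analysis for Poisson processes. In: G. Peccati, M. Reitzner (eds.), \emph{Stochastic Analysis for Poisson Point Processes}. Springer, 2016.

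\bibitem{Le} K. L\^{e}, A stochastic sewing lemma and applications. Electron. J. Probab. 25 (2020).

\bibitem{MP} F. Masiero, E. Priola, Well-posedness of semilinear stochastic wave equations with H\"{o}lder continuous coefficients. J. Differential Equations 263 (2017).

\bibitem{NT} D. Nualart, S. Tindel, Quasilinear stochastic hyperbolic differential equations with nondecreasing coefficient. Potential Anal. 7 (1997).

\bibitem{Priola} E. Priola, Pathwise uniqueness for singular SDEs driven by stable processes. Osaka J. Math. 49 (2012).

\bibitem{Rio} E. Rio, Moment inequalities for sums of dependent random variables under projective conditions. J. Theoret. Probab. 22 (2009).

\bibitem{Sha} A. V. Shaposhnikov, Some remarks on Davie's uniqueness theorem. Proc. Edinb. Math. Soc. 59 (2016).

\bibitem{SK} Stochastic wave equations with irregular coefficients: well-posedness and Smoluchowski--Kramers approximation with explicit rate. Preprint, arXiv:2612.47512.

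\bibitem{TTW} H. Tanaka, M. Tsuchiya, S. Watanabe, Perturbation of drift-type for L\'{e}vy processes. J. Math. Kyoto Univ. 14 (1974).

\bibitem{Ver} A. Yu. Veretennikov, On strong solutions and explicit formulas for solutions of stochastic integral equations. Math. USSR Sb. 39 (1981).

\bibitem{Zvonkin} A. K. Zvonkin, A transformation of the phase space of a diffusion process that removes the drift. Math. USSR Sb. 22 (1974).

\end{thebibliography}

\end{document}
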